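\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\def\d{\delta}
\def\e{\varepsilon}
\def\kk{{\bf k}}
\def\T{{\cal T}}
\def\J{{\cal J}}
\def\C{{\cal C}}
\def\mm{{\mathfrak m}}
\def\ot{\otimes}
\def\Ann{{\rm Ann}}
\def\QSh{{\rm QSh}}

\newtheorem{thm}{Theorem}
\newtheorem{de}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{\bf Twisted descent algebras closed under composition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

In this article we determine all twisted bialgebras whose twisted
descent algebra is closed under composition. Patras and Schocker, who
introduced these algebras, proved that closure holds when the
bialgebra is cocommutative or commutative \cite[Section~3]{ps}. We
replace their hypothesis by a necessary and sufficient condition,
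valid over any commutative ring.

The question goes back to Solomon's descent algebra \cite{so} and to
its geometric explanation by Tits \cite{ti}. Patras showed that
Solomon's multiplication rule governs the convolution products of the
graded projections in any cocommutative connected graded bialgebra
\cite{pa}. In a twisted bialgebra $B$, the corresponding operators
$1_F$ are indexed by set compositions, and their span is the twisted
descent algebra $\T_B$. The theorem of \cite{ps} says that they compose
by the Tits product if $B$ is cocommutative, and by the opposite
product if $B$ is commutative; see also \cite[Section~13]{am1}.

Later work dealt with arbitrary bialgebras by enlarging the algebra of
operators. Aguiar and Mahajan use \emph{pairs} of set compositions,
which span the Janus algebra \cite[\S1.9.3 and Chapter~10]{am2}.
Grinberg found the analogous composition formula for ordinary graded
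bialgebras \cite{gr}. These results compute $1_F\circ 1_G$ in the
larger algebra. They do not say when it lies in $\T_B$, and we know of
no earlier answer to this question.

\medskip
The answer uses two operators in each bidegree $(p,q)$, a
\emph{bracket} $b_{p,q}$ and a \emph{cobracket} $c_{p,q}$, both built
from Dynkin idempotents. All brackets vanish exactly when $B$ is
commutative, and all cobrackets vanish exactly when $B$ is
cocommutative. Over a field, our main result (Theorem~\ref{main})
reads:
\begin{quote}
\it $\T_B$ is closed under composition if and only if, for each
$(p,q)$, at least one of $b_{p,q}$ and $c_{p,q}$ is zero.
\end{quote}
Thus the choice between commutativity and cocommutativity may be made
separately in each bidegree, with no compatibility between the choices.
Each system of choices has a composition formula with universal integer
coefficients. The two cases of \cite{ps} are the two constant systems.
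The theorem also shows that closure can be tested on the products
$1_{(U,V)}\circ 1_{(V,U)}$ alone.

Section~1 recalls the Janus algebra, and Section~2 states the theorem.
The combinatorial part of the proof, a result on pairs of forests in
the Varchenko--Gelfand algebra, occupies Section~3. The proof is
completed in Section~4. In Section~5 we classify the maximal classes of
twisted bialgebras that are stable under tensor products and have the
closure property; there are continuum many. We also show that, if the
$1_F$ are linearly independent, closure forces $B$ to be commutative or
cocommutative. Section~6 is independent of Sections~2--5. It shows that
the Janus algebra accounts for all natural operations, and proves the
corresponding conjecture of Grinberg \cite{gr} on connected graded
bialgebras.

\section{Twisted descents and the Janus algebra}

Let $\kk$ be a commutative ring. As in \cite{ps}, a twisted bialgebra
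is a bialgebra $B$ in the category of tensor species of $\kk$-modules,
with $B(\emptyset)=\kk$. No finiteness or flatness is assumed.

A \emph{set composition} $F=(S_1,\ldots,S_k)$ of a finite set $S$ is a
sequence of disjoint nonempty blocks with union $S$. Its length is
$\ell(F)=k$, and its \emph{support} is the partition
$\{S_1,\ldots,S_k\}$. For partitions, $X\le Y$ means that $Y$ refines
$X$. The Tits product of $F$ and $G=(T_1,\ldots,T_l)$ is
$$
FG=(S_1\cap T_1,\ldots,S_1\cap T_l,\;\ldots\;,
    S_k\cap T_1,\ldots,S_k\cap T_l),
$$
with empty sets deleted. Its support is the join of the supports of $F$
and $G$. Concatenation of set compositions of disjoint sets is written
$F\cdot G$.

Put $B(F)=B(S_1)\ot\cdots\ot B(S_k)$, and let $m_F:B(F)\to B(S)$ and
$\d_F:B(S)\to B(F)$ be the components of the iterated product and
coproduct. If $F$ and $F'$ have the same support, we set
$$
[F,F']=m_F\circ\tau\circ\d_{F'},\qquad 1_F=[F,F],
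$$
where $\tau$ always denotes the appropriate reordering of tensor
factors. The $1_F$ span the component $\T_B(S)$ of the twisted descent
algebra. We write $\J_B(S)$ for the span of all the $[F,F']$, and
$\ast$ for convolution.

\begin{prop}[Aguiar--Mahajan \cite{am2}]\label{janus}
For set compositions of one set, respectively of two disjoint sets,
$$
[F,F']\circ[G,G']=[FG,G'F'],\qquad
[F,F']\ast[G,G']=[F\cdot G,F'\cdot G'].
$$
\end{prop}

Indeed, the bialgebra axiom describes $\d_{F'}\circ m_G$ as follows.
Each block of $G$ is split into its nonempty intersections with the
blocks of $F'$, in the order of $F'$. The pieces lying in each block of
$F'$ are then multiplied in the order of $G$. Associativity and
coassociativity give both formulas. We also see that
$\d_F\circ m_F$ is the identity.

\medskip
In particular, $1_F\circ 1_{F'}=[F,F']$ when the supports agree. Hence
$\T_B(S)$ is closed under composition if and only if
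$\T_B(S)=\J_B(S)$.

The \emph{Janus algebra} $\J(S)$ is the free $\kk$-module on the
symbols $[F,F']$, with the product $\circ$ of Proposition~\ref{janus}.
We often write this product by juxtaposition. Its unit is $1=1_{(S)}$.

\begin{de}
A Janus system over $\kk$ is a family of quotient algebras $Q(S)$ of
the algebras $\J(S)$, to which the product $\ast$ and the maps induced
by bijections of sets descend.
\end{de}

For example, $\J_B$ is a Janus system over $\kk$, and $\J_B/\mm\J_B$ is
one over $\kk/\mm$ for each ideal $\mm$ of $\kk$.

\section{Brackets, cobrackets and the closure theorem}

We take our finite sets to consist of positive integers. For
$S\ne\emptyset$, put
$$
e_S=\sum_F(-1)^{\ell(F)-1}\,1_F,
$$
the sum being over the set compositions of $S$ whose last block
contains $\min S$. This is one of the Dynkin elements of
\cite[Section~14]{am1}. The next lemma, which needs no cocommutativity,
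is the usual projection onto the coinvariants of a Hopf module
\cite{sw}.

\begin{lem}\label{dynkin}
The operator $e_S$ on $B(S)$ is idempotent. If $(U,V)$ is a set
composition of $S$ with $\min S\in U$, then $e_S\circ m_{(V,U)}=0$ and
$\d_{(V,U)}\circ e_S=0$.
\end{lem}

The antipode $a$ of $B$ is given in each degree by
$\sum_F(-1)^{\ell(F)}1_F$, and it reverses products and coproducts
\cite{am1}. Thus $e_S(x)=\sum a(x_{(1)})x_{(2)}$, where only the terms
with $\min S$ in the degree of the last factor are kept. With the same
convention, for $y\in B(V)$ and $x\in B(U)$,
$$
e_S(yx)=\sum a(x_{(1)})\,a(y_{(1)})y_{(2)}\,x_{(2)}=0 .
$$
For $z\in B(S)$, the element $\d_{(V,U)}e_S(z)$ is the
$(V,U)$-component of $\sum a(z_{(2)})z_{(3)}\ot a(z_{(1)})z_{(4)}$, so
it vanishes too. Finally, $e_S(z)-z$ is a sum of products $yx$ of the
kind just considered. Hence $e_S^2=e_S$.

\begin{de}
Let $(U,V)$ be a set composition of $S$ with $\min S\in U$. The bracket
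and the cobracket of $(U,V)$ are
$$
b_{U,V}=e_S\circ(e_U\ast e_V),\qquad c_{U,V}=(e_U\ast e_V)\circ e_S .
$$
\end{de}

Up to relabelling, these depend only on $p=|U|$ and $q=|V|$, and we
also denote them by $b_{p,q}$ and $c_{p,q}$. The definition makes sense
in any Janus system. On $B(S)$, the operator
$e_U\ast e_V=m_{(U,V)}(e_U\ot e_V)\d_{(U,V)}$ is idempotent.

\begin{prop}\label{comm}
The twisted bialgebra $B$ is commutative if and only if $b_{p,q}=0$ for
all $p\le q$. It is cocommutative if and only if $c_{p,q}=0$ for all
$p\le q$.
\end{prop}

Both conditions are necessary by Lemma~\ref{dynkin}. For the converses
we use induction on $|S|$. After relabelling, it is enough to consider
pairs $(U,V)$ with $|U|\le|V|$ and $\min S\in U$.

Suppose that $B$ is commutative in sizes less than $|S|$, and consider
$\gamma(x,y)=xy-yx$ on $B(U)\times B(V)$. It vanishes when $x$ or $y$
is a product of two elements of nonempty degree, and its values are
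primitive. Hence
$b_{U,V}(xy)=e_S\gamma(e_Ux,e_Vy)=\gamma(x,y)$, so $b_{U,V}=0$ implies
$\gamma=0$.

Suppose next that $B$ is cocommutative in sizes less than $|S|$. The
map $d=\d_{(U,V)}-\tau\d_{(V,U)}$ kills products of two elements of
nonempty degree. Its values are killed by every proper coproduct
applied to either factor. Hence
$c_{U,V}=m_{(U,V)}(e_U\ot e_V)\,d\,e_S=m_{(U,V)}d$. Since $m_{(U,V)}$
is injective, the proposition follows.

\medskip
We write $\Ann(f)$ for the annihilator in $\kk$ of an operator $f$.

\begin{thm}\label{main}
Let $B$ be a twisted bialgebra over a commutative ring $\kk$, and let
$n$ be a positive integer or $\infty$. The following are equivalent.
\begin{enumerate}
\item[\rm(i)] $\T_B(S)$ is closed under composition whenever
  $|S|\le n$.
\item[\rm(ii)] $1_{(U,V)}\circ 1_{(V,U)}\in\T_B$ for all disjoint
  nonempty sets $U,V$ with $|U|+|V|\le n$.
\item[\rm(iii)] $\Ann(b_{p,q})+\Ann(c_{p,q})=\kk$ whenever
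  $1\le p\le q$ and $p+q\le n$.
\end{enumerate}
If $\kk$ is a field or a local ring, the equality in {\rm(iii)} means
that $b_{p,q}=0$ or $c_{p,q}=0$.
\end{thm}

The proof takes up the next two sections. Linear forms on $\J_B(S)$
give rise to functions of two linear orders, and we shall have to show
that these functions are determined by their values on the diagonal.

\section{Forests and residues}

In this section $\kk$ is a field. A \emph{word} on a finite set $Y$ is
a listing of its elements, that is, a set composition into singletons.
Let $R(Y)$ be the algebra of $\kk$-valued functions on words. It is
generated by the functions $h_{ij}$, equal to $1$ if $i$ precedes $j$
and to $0$ otherwise. Following Varchenko and Gelfand \cite{vg} (see
also \cite{mo}), we filter $R(Y)$ by the degree in these generators.
Let $A(Y)$ be the associated graded algebra. The classes $x_{ij}$ of
the $h_{ij}$ commute and satisfy
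$$
x_{ji}=-x_{ij},\qquad x_{ij}^2=0,\qquad
x_{ij}x_{jk}+x_{jk}x_{ki}+x_{ki}x_{ij}=0 .
$$
Using these relations, any monomial can be rewritten in terms of
monomials with at most one factor involving a given element $t$. For
any total order on $Y$, the monomials
\begin{equation}\label{basis}
\prod_{j\in I}x_{j,\phi(j)},\qquad I\subseteq Y,\quad \phi(j)<j,
\end{equation}
therefore span $A(Y)$. There are $|Y|!$ of them. So they form a basis,
and the relations above are defining relations.

View a monomial as a graph on $Y$; those in (\ref{basis}) are forests.
The relations respect connected components. Thus
$A(Y)=\bigoplus_X A_X$, where $X$ runs over the partitions of $Y$, and
$A_X$ is spanned by the forests with components $X$. The space $A_X$
lies in degree $|Y|-|X|$.

We need three families of operators, the first two of which are
familiar from deletion and restriction of arrangements. For $i\ne j$,
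let $Y/ij$ be obtained by identifying $i$ with $j$. Let $X/ij$ be the
partition of $Y/ij$ induced by $X$, the blocks of $i$ and $j$ being
united. Given a word $P$ on $Y/ij$, replace the merged letter by $ij$
to get $P^+$, and by $ji$ to get $P^-$.

The maps $f\mapsto f(P^\pm)$ both induce the algebra morphism
$\sigma_{ij}:A(Y)\to A(Y/ij)$ that identifies $i$ with $j$ and kills
$x_{ij}$. Their difference $f\mapsto f(P^+)-f(P^-)$ lowers the
filtration and induces the \emph{residue} $\rho_{ij}$, of degree $-1$.
If a monomial $z$ does not contain the edge $ij$, then
$$
\rho_{ij}(z)=0,\qquad \rho_{ij}(x_{ij}z)=\sigma_{ij}(z).
$$
Both operators map $A_X$ to $A_{X/ij}$. The residue vanishes on $A_X$
unless $i$ and $j$ lie in the same block of $X$.

For $\emptyset\ne U\subsetneq Y$, the map sending $f$ to the function
$$
C\longmapsto
f\big((U,Y\setminus U)\,C\big)-f\big((Y\setminus U,U)\,C\big)
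$$
also lowers the filtration. It induces the \emph{cut} $\kappa_U$ on
$A(Y)$, of degree $-1$. If a monomial has exactly one edge leaving $U$,
written $x_{ij}$ with $i\in U$, then $\kappa_U$ deletes this factor.
All other monomials are sent to zero.

\begin{lem}\label{one}
Let $0\ne z\in A_X$.
\begin{enumerate}
\item[\rm(a)] If $i$ and $j$ lie in different blocks of $X$, then
  $\sigma_{ij}z\ne0$.
\item[\rm(b)] If $U\subseteq Y$ is not a union of blocks of $X$, then
  $\rho_{ij}z\ne0$ for some $i\in U$ and $j\notin U$.
\item[\rm(c)] If $W$ is a block of $X$ with $|W|\ge2$, then
  $\kappa_Uz\ne0$ for some $\emptyset\ne U\subsetneq W$. Moreover
  $\kappa_Uz\in A_{X'}$, where $X'$ is obtained by splitting $W$ into
  $U$ and $W\setminus U$.
\end{enumerate}
\end{lem}

For (a), order $Y$ so that $i$ and $j$ come first. Then $\sigma_{ij}$
sends the basis monomials of $A_X$ to basis monomials. Their images are
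distinct, since $X$ tells whether a neighbour of the merged vertex was
attached to $i$ or to $j$.

For (b), we show by induction on $|Y|$ that any $z\in A(Y)$ killed by
all the residues in question lies in the subalgebra generated by $A(U)$
and $A(Y\setminus U)$. This is clear if $U=Y$. Otherwise choose
$t\notin U$, and write uniquely $z=z_0+\sum_k x_{tk}z_k$ with
coefficients in $A(Y\setminus\{t\})$. As $\rho_{tk}z=z_k$, we have
$z_k=0$ for $k\in U$. For $i\in U$ and $j\notin U\cup\{t\}$, we get
$$
0=\rho_{ij}z=\rho_{ij}z_0+\sum_{k\notin U\cup\{t\}}x_{tk}\,\rho_{ij}z_k .
$$
The indices $k$ remain distinct in $Y/ij$. So $\rho_{ij}$ kills $z_0$
and each $z_k$, and the induction hypothesis applies to them.

The last assertion of (c) is clear on forests. If $W=\{i,j\}$, then
$z=x_{ij}\,\kappa_{\{i\}}z$. If $|W|\ge3$, part (b), applied to a
singleton in $W$, gives $i,j\in W$ with $\rho_{ij}z\ne0$. By induction
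on $|W|$, we have $\kappa_{U'}\rho_{ij}z\ne0$ for some
$\emptyset\ne U'\subsetneq W/ij$. If $U$ is the preimage of $U'$, then
$\kappa_{U'}\rho_{ij}=\rho_{ij}\kappa_U$. The lemma is proved.

\medskip
By applying linear forms to the other factor, we may use the lemma in
either factor of $A(Y)\ot A(Y)$. Elements of $A_X\ot A_Z$ are said to
have \emph{type} $(X,Z)$. To such a type we attach a bipartite
multigraph $\Gamma(X,Z)$. Its vertices are the blocks of $X$ on one
side and the blocks of $Z$ on the other. Its \emph{edges} are the
elements of $Y$, each joining the two blocks that contain it.

Let $\mu:A(Y)\ot A(Y)\to A(Y)$ be the multiplication. It maps type
$(X,Z)$ into $A_\Pi$, where $\Pi$ is the partition of $Y$ given by the
connected components of $\Gamma(X,Z)$. Put
$$
r_{ij}=\rho_{ij}\ot\sigma_{ij}+\sigma_{ij}\ot\rho_{ij},
\qquad\mbox{so that}\qquad \mu\, r_{ij}=\rho_{ij}\,\mu .
$$

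\begin{lem}\label{two}
Let $f\ne0$ have type $(X,Z)$ with $X\ne Z$. Then $r_{ij}f\ne0$ for
some $i,j$ that share a block in exactly one of $X$ and $Z$.
\end{lem}

By symmetry, assume that some block $U$ of $Z$ is not a union of blocks
of $X$. Lemma~\ref{one}(b) gives $i\in U$ and $j\notin U$ with
$(\rho_{ij}\ot1)f\ne0$. Then $r_{ij}f=(\rho_{ij}\ot\sigma_{ij})f$,
which is nonzero by Lemma~\ref{one}(a).

\medskip
From now on $Y$ is a partition of a fixed set $S$, regarded as the set
of its blocks. Then $Y/ij$ is again a partition of $S$.

\begin{prop}\label{core}
Suppose that subspaces $N_Y\subseteq A(Y)\ot A(Y)$ are given for all
partitions $Y$ of $S$, with the following properties.
\begin{enumerate}
\item[\rm(N1)] $N_Y$ is the sum of its intersections with the spaces
  $A_X\ot A_Z$.
\item[\rm(N2)] $N_Y$ is stable under all the $\kappa_U\ot1$.
\item[\rm(N3)] $r_{ij}N_Y\subseteq N_{Y/ij}$ for all $i\ne j$ in $Y$.
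\item[\rm(N4)] For all $i\ne j$ in $Y$, one of $\rho_{ij}\ot1$ and
  $1\ot\rho_{ij}$ vanishes on $N_Y$.
\end{enumerate}
Then $\Gamma(X,Z)$ is a forest for every type occurring in $N_Y$, and
$\mu$ is injective on $N_Y$.
\end{prop}

The proof has three steps.

\medskip\noindent{\it Only forests occur.}
Suppose not. Among all $Y$, take a nonzero $f\in N_Y$ of least degree
whose type $(X,Z)$ has a cycle. Two parallel edges count as a cycle.

If $X\ne Z$, choose $i,j$ as in Lemma~\ref{two}. The graph of $r_{ij}f$
is obtained by folding together two edges that have exactly one common
end. It has one edge less, one vertex less, and the same number of
components. So it still has a cycle, contrary to minimality.

If $X=Z$, some block $W$ has at least two elements. If $W=\{i,j\}$,
neither $\rho_{ij}\ot1$ nor $1\ot\rho_{ij}$ kills $f$, by
Lemma~\ref{one}(b). This contradicts (N4). If $|W|\ge3$, choose $U$ by
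Lemma~\ref{one}(c), so that $(\kappa_U\ot1)f\ne0$. One of $U$ and
$W\setminus U$ contains two elements, and these are parallel edges in
the new graph. This contradicts minimality again.

\medskip\noindent{\it Splitting the kernel along an edge.}
We prove injectivity by induction on $|Y|$. Let $K$ be the kernel of
$\mu$ on $N_Y$. By (N3), the identity $\mu r_{ij}=\rho_{ij}\mu$ and the
induction hypothesis,
\begin{equation}\label{kill}
r_{ij}K=0\quad\mbox{for all }i\ne j .
\end{equation}
By (N1), $K$ is graded by the component partition $\Pi$. Let $f\in K$
belong to a single $\Pi$. Fix $t\in Y$, and let $W$ be its block in
$\Pi$. For each type $(X,Z)$ occurring in $f$, deleting the edge $t$
divides its tree into two trees. Let
$U_t(X,Z)\subseteq W\setminus\{t\}$ be the edge set of the one that
contains the $X$-block of $t$. Write $f=\sum_U f_U$ according to the
value $U$ of $U_t$. We claim that each $f_U$ lies in $K$.

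Put
$$
U_0=\{\,l\in W\setminus\{t\}\;:\;(1\ot\rho_{lt})N_Y=0\,\}.
$$
Let $U\ne U_0$, and choose $l$ in their symmetric difference. We first
check that $r_{lt}f_U=0$.
\begin{itemize}
\item If $l\in U\setminus U_0$, then $\rho_{lt}\ot1$ kills $f_U$ by
  (N4). So does $1\ot\rho_{lt}$, because $l$ and $t$ do not share a
  $Z$-block in any type of $f_U$.
\item If $l\in U_0\setminus U$, then $1\ot\rho_{lt}$ kills $f_U$ by the
  definition of $U_0$. So does $\rho_{lt}\ot1$, because $l$ and $t$ do
  not share an $X$-block.
\end{itemize}
Now let $k\ne l,t$. The operator $r_{lk}$ kills a type unless $l$ and
$k$ are adjacent edges in it. If they are, they lie on the same side of
$t$, and folding them produces a forest whose set $U_t$ is the image of
the old one in $Y/lk$. The old set is the full preimage of the new one.
Hence the elements $r_{lk}f_{U'}$, for distinct $U'$, involve disjoint
sets of types. By (\ref{kill}), $r_{lk}f_U=0$.

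We have shown that $\rho_{lk}\,\mu f_U=0$ for every $k\ne l$. But
$\mu f_U\in A_\Pi$, and $\{l\}$ is not a block of $\Pi$.
Lemma~\ref{one}(b) gives $\mu f_U=0$. This holds for every $U\ne U_0$,
and therefore for $U_0$ too, since $\mu f=0$. The claim follows.

\medskip\noindent{\it Conclusion.}
A forest type is determined by $\Pi$ and the sets $U_t$, $t\in Y$.
Indeed, two edges $i,j$ of one tree are adjacent if and only if there
is no third edge $t$ such that $U_t$ contains exactly one of them. In
that case their common end is an $X$-block if $j\in U_i$, and a
$Z$-block otherwise. Applying the claim to each $t$ in turn, we find
that $K$ is spanned by elements of a single type $(X,Z)$. By
(\ref{kill}) and Lemma~\ref{two}, such an element is zero unless $X=Z$.
The only forest type with $X=Z$ is the one of degree zero, on which
$\mu$ is injective. Thus $K=0$, and the proposition is proved.

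\section{Proof of the closure theorem}

Let $Q$ be a Janus system over a field. For a partition $Y$ of $S$, let
$Q_{\ge Y}$ and $Q_{>Y}$ be the spans of the $[F,F']$ with support
$\ge Y$ and $>Y$ respectively. They are two-sided ideals of $Q(S)$.

Let $U,V$ be disjoint and nonempty. Put $u=1_{(U,V)}$ and
$v=1_{(V,U)}$. These are idempotents with $uvu=u$ and $vuv=v$. We call
the pair $X=\{U,V\}$ \emph{left} if $uv-u\in Q_{>X}$, and \emph{right}
if $uv-v\in Q_{>X}$. The identities just stated show that each
condition is symmetric in $U$ and $V$.

\begin{lem}\label{local}
If $c_{U,V}=0$ in $Q$, the pair is left. If $b_{U,V}=0$, it is right.
If $uv$ is a linear combination of the $1_F$, it is left or right.
\end{lem}

Put $S=U\cup V$. Let $I$ be the ideal spanned by the $[F,F']$ whose
support is neither $\{S\}$ nor $X$. We have $uI+Iv\subseteq Q_{>X}$,
while $uv-u=u(uv-u)$ and $uv-v=(uv-v)v$. It is therefore enough to work
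modulo $I$. There, $e_S\equiv1-v$ and $e_U\ast e_V\equiv u$, so
$$
c_{U,V}\equiv u-uv,\qquad b_{U,V}\equiv u-vu .
$$
Since $vu\equiv u$ implies $uv\equiv vuv=v$, the first two assertions
follow. Suppose now that $uv\equiv\alpha+\beta u+\gamma v$ with scalars
$\alpha,\beta,\gamma$. Applying $z\mapsto uz(1-u)$ and
$z\mapsto(1-u)zu$, we obtain
$$
(1-\gamma)(uv-u)\equiv0,\qquad \gamma(vu-u)\equiv0 .
$$
One of $\gamma$ and $1-\gamma$ is nonzero, which proves the lemma.

\medskip
Let $Y$ be a partition of $S$. We identify set compositions of $Y$ with
set compositions of $S$ of support $\le Y$. Words on $Y$ then
correspond to support $Y$. Let $M_Y\subseteq R(Y)\ot R(Y)$ be the space
of functions of two words
$$
f(C,D)=\lambda([C,D]),
$$
where $\lambda$ is a linear form on $Q_{\ge Y}$ vanishing on $Q_{>Y}$.
Thus $M_Y$ is the dual of $Q_{\ge Y}/Q_{>Y}$. Filter it by total
degree, and let $N_Y\subseteq A(Y)\ot A(Y)$ be the associated graded
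space.

\begin{lem}\label{axioms}
The spaces $N_Y$ satisfy {\rm(N1)}, {\rm(N2)} and {\rm(N3)}. If two
blocks $i,j$ of $Y$ form a left pair, then $1\ot\rho_{ij}$ vanishes on
$N_Y$. If they form a right pair, then $\rho_{ij}\ot1$ does.
\end{lem}

For a set composition $G$ of $Y$, we have $1_G[C,D]=[GC,D]$ and
$[C,D]1_G=[C,GD]$. So $M_Y$ is stable under the substitution
$C\mapsto GC$ in either variable. This gives (N2). The substitution
turns $h_{ij}$ into a constant if $G$ separates $i$ from $j$, and fixes
it otherwise. Consequently,
\begin{equation}\label{scalar}
\begin{array}{l}
\mbox{$G$ acts on $A_X$ as $1$ if each block of $X$ lies in a block of
$G$,}\\
\mbox{and as $0$ otherwise.}
\end{array}
\end{equation}
By M\"obius inversion, the projection onto $A_X$ is a linear
combination of these operators. This gives (N1).

For (N3), put $H=Y/ij$. In the sums below, $G$ runs over the set
compositions of $Y$ with $i$ in the first block and $j$ in the last
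block, and with at least two blocks. For every word $P$ on $H$, we
claim the following identity between formal sums of words:
\begin{equation}\label{wall}
\sum_G(-1)^{\ell(G)}\,GP^+=P^+ .
\end{equation}
To see it, work in the tensor Hopf algebra on the primitive letters
$Y$, with antipode $a$, and write $P^+=y\,i\,j\,z$. Summing over the
middle blocks of $G$ produces the antipode, so the left side equals
$$
\sum y_{(1)}\,i\,z_{(1)}\;a(y_{(2)}z_{(2)})\;y_{(3)}\,j\,z_{(3)}.
$$
Since $a(y_{(2)}z_{(2)})=a(z_{(2)})a(y_{(2)})$, this is $y\,i\,j\,z$,
as claimed.

Let $\overline G$ be the reverse of $G$, and put
$$
\zeta=\sum_G(-1)^{\ell(G)}\big([G,G]-[\overline G,G]\big).
$$
Each $G$ separates $i$ from $j$, so
$Q_{\ge H}\,\zeta\subseteq Q_{\ge Y}$. Moreover
$Q_{>H}\,\zeta\subseteq Q_{>Y}$. Indeed, if $[F,F']$ has support $Y$,
then $FG=F\overline G=F$, and $[F,F']\zeta=0$. Any other support $>H$
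is not $\le Y$, so its join with $Y$ is $>Y$. For words $P,P'$ on $H$,
we have $PG=P^+$, $P\overline G=P^-$ and $GP'=GP'^+$. Hence
(\ref{wall}) gives
$$
[P,P']\,\zeta=[P^+,P'^+]-[P^-,P'^+].
$$
If $f\in M_Y$ comes from $\lambda$, the form
$z\mapsto\lambda(z\zeta)$ thus shows that the function
$f(P^+,P'^+)-f(P^-,P'^+)$ belongs to $M_H$. Passing to graded spaces,
$(\rho_{ij}\ot\sigma_{ij})N_Y\subseteq N_H$. Left multiplication by
$\sum_G(-1)^{\ell(G)}([G,G]-[G,\overline G])$ gives the same inclusion
for $\sigma_{ij}\ot\rho_{ij}$. This proves (N3).

Finally, let $\{i,j\}$ be left, and let $P$ be a word on $H$. Convolve
the defining congruence on both sides with the elements $1_{(T)}$, for
the other blocks $T$ of $P$ in their order. We obtain
$[P^+,P^-]\equiv[P^+,P^+]$ modulo $Q_{>Y}$. Left multiplication by
$1_C$ yields $[C,P^-]\equiv[C,P^+]$ for every word $C$ on $Y$. So
$1\ot\rho_{ij}$ vanishes on $N_Y$. For a right pair, we obtain in the
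same way $[P^+,P^-]\equiv[P^-,P^-]$, and then
$[P^+,D]\equiv[P^-,D]$. The lemma is proved.

\begin{prop}\label{field}
Suppose that every pair of disjoint nonempty subsets of $S$ is left or
right.
\begin{enumerate}
\item[\rm(a)] The $1_F$ span $Q(S)$.
\item[\rm(b)] Let $(U,V)$ be a set composition of $S$ with
  $\min S\in U$. Assume that $e=e_S$ and $\e=e_U\ast e_V$ are
  idempotent in $Q(S)$. Then $\e\,Q(S)\,e=0$ if $\{U,V\}$ is left, and
  $e\,Q(S)\,\e=0$ if it is right.
\end{enumerate}
\end{prop}

By Lemma~\ref{axioms}, Proposition~\ref{core} applies. If a nonzero
$f\in M_Y$ satisfied $f(C,C)=0$ for all $C$, its leading term would be
a nonzero element of $N_Y$ killed by $\mu$. This is impossible. So the
$1_C$ span $Q_{\ge Y}/Q_{>Y}$, and (a) follows by downward induction on
$Y$.

For (b), put $X=\{U,V\}$ and suppose that this pair is left. We show
that
\begin{equation}\label{step}
\e\,Q_{\ge Y}\,e\subseteq Q_{>Y}\quad\mbox{for all }Y\ge X .
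\end{equation}
The space $Q_{\ge X}/Q_{>X}$ is spanned by $u,v,uv,vu$. On it, $\e$
acts as $u$ and $e$ acts as $1-v$. The image of $z\mapsto\e ze$ is
therefore spanned by $u-uv$, which is zero there.

Let $Y>X$, and let $\Phi$ be the idempotent operator on $M_Y$ dual to
$z\mapsto\e ze$. The terms $1_F$ of $\e$ and $e$ whose support is not
$\le Y$ act as zero. The others act by substitutions, so $\Phi$
preserves the filtration. Identify a partition $Z$ of $Y$ with the
corresponding partition of $S$. By (\ref{scalar}), the graded operator
of $\Phi$ acts on type $(Z,Z')$ by the scalar
$\chi_Z(\e)\chi_{Z'}(e)$. Here $\chi_Z$ adds up the coefficients of the
$1_F$ of support $\le Z$ in the defining expression of its argument.

The sum of $(-1)^{\ell(F)}$ over the set compositions of a $k$-element
set is $(-1)^k$. Grouping the terms of $e$ by their last block, we get
$$
\chi_Z(e)=\sum_k\binom{|Z|-1}{k}(-1)^k,
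$$
which vanishes unless $Z=\{S\}$. Applying this to $e_U$ and $e_V$, we
see that $\chi_Z(\e)=0$ unless $Z=X$. The graph of the type $(X,\{S\})$
has three vertices and $|Y|\ge3$ edges, so this type does not occur in
$N_Y$. Hence $\Phi$ lowers the filtration of $M_Y$. Being idempotent,
it is zero. This proves (\ref{step}).

Since $\e$ and $e$ are idempotent, (\ref{step}) gives
$\e\,Q_{\ge Y}\,e\subseteq\e\,Q_{>Y}\,e$. By downward induction,
$\e\,Q_{\ge X}\,e=0$. As $\e\,Q(S)\subseteq Q_{\ge X}$, we conclude
that $\e\,Q(S)\,e=0$.

For a right pair, use $z\mapsto ez\e$. Its image on $Q_{\ge X}/Q_{>X}$
is spanned by $u-vu$, which is zero there. For $Y>X$, the only type to
consider is $(\{S\},X)$, which is again not a forest. This proves the
proposition.

\medskip
We can now prove Theorem~\ref{main}. For a maximal ideal $\mm$ of
$\kk$, let $Q^\mm=\J_B/\mm\J_B$. Note that each $\J_B(S)$ is a finitely
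generated $\kk$-module. Clearly (i) implies (ii).

Assume (ii), and fix $\mm$. By Lemma~\ref{local}, every pair of total
size at most $n$ is left or right in $Q^\mm$. Take such a pair
$\{U,V\}$ with union $S$ and $\min S\in U$, and suppose that it is
left. The module $L=\e\,\J_B(S)\,e$ lies in $\mm\J_B(S)$, by
Lemma~\ref{dynkin} and Proposition~\ref{field}(b). Multiplying by the
two idempotents gives $L=\mm L$. By Nakayama's lemma, some element
outside $\mm$ annihilates $L$, and in particular $c_{U,V}$. For a right
pair, the same holds for $b_{U,V}$. Thus
$\Ann(b_{U,V})+\Ann(c_{U,V})$ lies in no maximal ideal, which is (iii).

Assume (iii). For each $\mm$ and each $(p,q)$ in question, one of
$b_{p,q}$ and $c_{p,q}$ vanishes in $Q^\mm$. By relabelling and
Lemma~\ref{local}, every pair of total size at most $n$ is left or
right. Proposition~\ref{field}(a) gives
$\J_B(S)=\T_B(S)+\mm\J_B(S)$ for $|S|\le n$. This holds for every
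$\mm$, so the finitely generated module $\J_B(S)/\T_B(S)$ is zero. The
proof of Theorem~\ref{main} is complete.

\section{Applications to composition laws}

Let $\Omega=\{(p,q):1\le p\le q\}$. For $E\subseteq\Omega$, let $\C_E$
be the class of twisted bialgebras such that
$$
b_{p,q}=0\ \mbox{ for }(p,q)\in E,\qquad
c_{p,q}=0\ \mbox{ for }(p,q)\in\Omega\setminus E .
$$
By Proposition~\ref{comm}, $\C_\emptyset$ consists of the cocommutative
twisted bialgebras, and $\C_\Omega$ of the commutative ones.

\begin{cor}
For every $E\subseteq\Omega$ there are integers $n_{F,G}^H(E)$ such
that
$$
1_F\circ1_G=\sum_H n_{F,G}^H(E)\,1_H
$$
in every $B\in\C_E$, over every commutative ring.
\end{cor}

Indeed, let $Q$ be the largest Janus system over ${\bf Z}$ in which the
equations defining $\C_E$ hold. By Lemma~\ref{local} and
Proposition~\ref{field}(a), the $1_H$ span $Q(S)$ modulo every prime.
They therefore span the finitely generated group $Q(S)$. This ring maps
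to $\J_B(S)$ for every $B\in\C_E$, whence the formula.

\medskip
For $E=\emptyset$ and $E=\Omega$ one may take the right side to be
$1_{FG}$ and $1_{GF}$, as in \cite{ps}. For other $E$, suitable
integers can be found by linear algebra in each degree; we do not give
a closed formula for them.

In the rest of this section $\kk$ is a field.

\begin{cor}
Consider the classes of twisted bialgebras that are stable under $\ot$
and whose members all have a twisted descent algebra closed under
composition. The maximal ones are exactly the classes $\C_E$,
$E\subseteq\Omega$, and these are pairwise distinct.
\end{cor}

The operators $1_F$ preserve each summand $B(U)\ot B'(V)$ of
$(B\ot B')(S)$. The antipode formula for $e_S$ shows that $e_S$
vanishes on this summand if $U$ and $V$ are both nonempty: on the
factor whose degree does not contain $\min S$, it acts as
$a\ast{\rm id}=0$. Thus a bracket or cobracket of $B\ot B'$ vanishes if
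and only if it vanishes in both $B$ and $B'$. By Theorem~\ref{main},
each $\C_E$ is a class of the kind considered. Conversely, such a class
cannot contain both a member with $b_{p,q}\ne0$ and a member with
$c_{p,q}\ne0$. So it is contained in some $\C_E$.

It remains to exclude inclusions between distinct $\C_E$. Let $P$ and
$P'$ be one-dimensional species concentrated in sizes $p$ and $q$. Make
$P\oplus P'\oplus(P\ot P')$ into a twisted Lie algebra, in which the
bracket of $P$ with $P'$ is the identity map onto the third summand,
extended by antisymmetry, and all other brackets vanish. Its enveloping
algebra $H_{p,q}$ is cocommutative. By Stover's theorem \cite{st}, a
twisted Lie algebra vanishing on $\emptyset$ is the primitive part of
its enveloping algebra.

In a cocommutative twisted bialgebra, Lemma~\ref{dynkin} shows that
$e_S$ projects onto the primitive elements. The image of $b_{U,V}$ is
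then spanned by the commutators of primitive elements of degrees $U$
and $V$. Hence, among the brackets and cobrackets indexed by $\Omega$,
only $b_{p,q}$ is nonzero in $H_{p,q}$. The components of $H_{p,q}$ are
finite-dimensional, and transposition fixes the $1_F$ and reverses
composition. So in the dual $H_{p,q}^*$ only $c_{p,q}$ is nonzero.
If $(p,q)\in E\setminus E'$, then $H_{p,q}$ lies in $\C_{E'}$ but not
in $\C_E$, and the reverse holds for $H_{p,q}^*$. This proves the
corollary.

\medskip
For example, $H_{1,1}\ot H_{1,2}^*$ is neither commutative nor
cocommutative, and its twisted descent algebra is closed under
composition. That of $H_{1,1}\ot H_{1,1}^*$ is not. New examples such
as the first one require linear relations among the $1_F$:

\begin{cor}
Suppose that the operators $1_F$ on $B$ are linearly independent. Then
$\T_B$ is closed under composition if and only if $B$ is commutative or
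cocommutative.
\end{cor}

Assume closure, and take $Q=\J_B$. By Proposition~\ref{core},
$\dim N_Y\le|Y|!$ for each partition $Y$ of a set $S$. On the other
hand,
$$
\sum_Y|Y|!=\dim\T_B(S)\le\sum_Y\dim Q_{\ge Y}/Q_{>Y}=\sum_Y\dim N_Y .
$$
So $\dim N_Y=|Y|!$ for every $Y$.

Suppose that $c_{1,1}=0$. We prove by induction on $p+q$ that
$c_{p,q}=0$ for all $(p,q)\in\Omega$. Let $|U|=p$ and $|V|=q\ge2$.
Split $V$ into nonempty sets $V'$ and $V''$, and put $Y=\{U,V',V''\}$.
By induction, the three pairs of blocks of $Y$ are left.
Lemmas~\ref{axioms} and~\ref{one}(b) give $N_Y\subseteq A(Y)\ot1$, and
the dimensions force equality. Therefore $N_{\{U,V\}}$ contains
$$
r_{V'V''}(x_{V'V''}\,x_{UV'}\ot1)=x_{UV}\ot1 .
$$
By Lemma~\ref{axioms}, $\{U,V\}$ is not right. So $b_{p,q}\ne0$, and
Theorem~\ref{main} gives $c_{p,q}=0$. Thus $B$ is cocommutative. If
instead $b_{1,1}=0$, the same argument with the tensor factors
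exchanged shows that $B$ is commutative. The converse is the theorem of
\cite{ps}.

\section{Natural operations}

We finally show that, apart from relabellings, the products
$1_F\circ1_{F'}$ exhaust the natural operations on twisted bialgebras.
The argument applies equally to an ordinary connected graded bialgebra
$H$. Let $\alpha=(\alpha_1,\ldots,\alpha_r)$ be a sequence of $r\ge0$
positive integers, and let $w$ be a permutation of $r$ letters. Let
$p_{\alpha,w}$ be the composite of the component
$H\to H_{\alpha_1}\ot\cdots\ot H_{\alpha_r}$ of the iterated coproduct,
the permutation $w$ of the factors, and the product. Up to indexing,
these are the operators of \cite{gr}. Grinberg studies their linear
independence there, and conjectures the existence statement in (b)
below.

\begin{thm}
Let $\kk$ be any commutative ring.
\begin{enumerate}
\item[\rm(a)] The natural $\kk$-linear endomorphisms of the functor
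  $B\mapsto B(S)$ on twisted bialgebras have as a basis the operators
  $g\circ[F,F']$, where $g$ runs over the permutations of $S$.
\item[\rm(b)] Every natural $\kk$-linear endomorphism of connected
  graded bialgebras is a unique, possibly infinite, linear combination
  of the $p_{\alpha,w}$.
\end{enumerate}
\end{thm}

We begin with (b), using a construction of Newman and Radford
\cite{nr}; see \cite{fpt} for a related study of natural
transformations of shuffle algebras. For a connected graded algebra
$\Lambda$, not necessarily commutative, the module
$\QSh(\Lambda)=\bigoplus_{r\ge0}\Lambda_+^{\ot r}$ is a connected
graded bialgebra under deconcatenation and the quasi-shuffle product.
The projection $\pi:\QSh(\Lambda)\to\kk\oplus\Lambda_+=\Lambda$ is an
algebra morphism.

For a connected graded bialgebra $H$, the iterated reduced coproducts
define a coalgebra morphism $\iota:H\to\QSh(H)$ with
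$\pi\iota={\rm id}$. It is also an algebra morphism. Indeed,
$\iota\circ m$ and $m\circ(\iota\ot\iota)$ are coalgebra morphisms into
a tensor coalgebra, and they have the same projection under $\pi$. Any
natural operation $\theta$ therefore satisfies
$$
\theta_H=\pi\,\iota\,\theta_H=\varphi_H\,\iota,
\qquad\mbox{where}\quad \varphi_\Lambda=\pi\,\theta_{\QSh(\Lambda)} .
$$
The map $\varphi_\Lambda$ is natural with respect to all graded
\emph{algebra} morphisms.

Let $\Lambda_\alpha$ be the free algebra on generators $X_i$ of degrees
$\alpha_i$, and put
$f_\alpha=\varphi_{\Lambda_\alpha}(X_1\ot\cdots\ot X_r)$. By
naturality,
$\varphi_\Lambda(z_1\ot\cdots\ot z_r)=f_\alpha(z_1,\ldots,z_r)$ for all
$z_i$ of degree $\alpha_i$ in any $\Lambda$. In particular, $f_\alpha$
is additive in each variable. Substitute $X_i+X_i'$ for $X_i$, where
$X_i'$ is a new free generator. A monomial containing $X_i$ at least
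twice gives mixed monomials that no other monomial gives, so its
coefficient is zero. The coefficient $c$ of a monomial not containing
$X_i$ satisfies $c=2c$, so it is zero too. Thus $f_\alpha$ is a linear
combination of the products of $X_1,\ldots,X_r$ in the various orders.
The formula $\theta_H=\varphi_H\iota$ now expresses $\theta$ in terms
of the $p_{\alpha,w}$.

For uniqueness, apply $\pi\,p_{\beta,w}$ to $X_1\ot\cdots\ot X_r$ in
$\QSh(\Lambda_\alpha)$. The result is zero unless $\beta=\alpha$. In
that case it is the product of the $X_i$ in the order prescribed by
$w$. This proves (b).

For (a), perform the same construction in tensor species, where
$\QSh(\Lambda)(S)=\bigoplus_{F'}\Lambda(F')$. For
$F'=(S_1,\ldots,S_r)$, replace $\Lambda_\alpha$ by the free twisted
algebra on generators $X_i$ of degrees $S_i$, with no relations among
their relabellings. Additivity again leaves only the monomials that
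contain exactly one relabelled copy of each $X_i$. In degree $S$, each
of these is obtained in a unique way by multiplying the $X_i$ in some
order $F$ and applying a permutation $g$ of $S$. The corresponding
operator is $g\circ[F,F']$, and uniqueness follows as before.

\end{document}
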